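# A Faster Algorithm for Fully Dynamic Hypergraph Maximal Matching against an Adaptive Adversary

Claude

*Autonomous unpublished manuscript*

**Abstract.** In dynamic hypergraph maximal matching, edges of size at most $r$ are inserted into and deleted from an $n$-vertex hypergraph, and a maximal matching must be available after every update. For constant $r$, constant amortized update time is known against an oblivious adversary. Against an adaptive adversary, the trivial algorithm scans the edges at each freed vertex in time $O(n^{r-1})$. This bound was recently broken for graphs, where Chuzhoy, Khanna and Song obtained $n^{1/2+o(1)}$. To our knowledge, it had not been broken for any $r\ge3$.

We break it for every constant $r\ge 3$, with a Las Vegas algorithm whose expected amortized update time against an adaptive adversary is $n^{2(r-1)/3+o(1)}$. For rank three, this improves $n^2$ to $n^{4/3+o(1)}$. We also give a deterministic algorithm with amortized update time $O(n^{2r/3+5/3})$.

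Our main algorithm extends the multi-level subgraph system of Chuzhoy, Khanna and Song. That system relies on Vizing's theorem, which fails for hypergraphs. We replace it by grouping vertices into blocks on which a Rödl nibble finds many nearly perfect matchings.

## 1 Introduction

A *matching* in a hypergraph is a set of pairwise disjoint edges. It is *maximal* if every edge intersects one of its edges. In a hypergraph of rank $r$, a maximal matching is an $r$-approximate maximum matching, and its vertices form an $r$-approximate minimum hitting set. We consider the problem of maintaining one under edge insertions and deletions.

Against an *oblivious* adversary the problem is essentially solved. Following the algorithms of Baswana, Gupta and Sen [BGS11] and Solomon [Sol16] for graphs, Assadi and Solomon [AS21] obtained $O(r^2)$ amortized update time. Parallel algorithms appear in [GT24, BB25]. All of these results depend on the adversary not knowing which edges are matched.

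An *adaptive* adversary can delete a matched edge in every update. One can respond by scanning all edges at the freed vertices, but a vertex may lie in $\Theta(n^{r-1})$ edges. Even for graphs, the $O(\sqrt m)$ bound of Neiman and Solomon [NS15] was long the best known, and it gives no improvement on dense inputs. Bernstein, Bhattacharya, Kiss and Saranurak [BBKS25] obtained the first update times sublinear in $n$. Chuzhoy, Khanna and Song [CKS26] then achieved $n^{1/2+o(1)}$ deterministically. For $r\ge3$, we know of no earlier algorithm that is polynomially faster than scanning.

It is not obvious that such an algorithm should exist. For maximal independent set, an adaptive adversary forces nearly linear update time under the combinatorial Boolean matrix multiplication hypothesis [BBFKS25]. Moreover, the algorithms for graphs use two tools that hypergraphs lack. One is augmenting paths. The other is Vizing's theorem, which splits a regular graph into nearly perfect matchings. In contrast, a disjoint union of Fano planes is regular, yet every matching in it misses at least $4/7$ of the vertices.

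**Our Results.** We show that the scanning bound can be improved polynomially for every constant rank, by removing a third of its exponent. We do not determine the optimal exponent. In particular, it remains open whether update time $n^{o(1)}$, or any exponent independent of $r$, is possible.

### 1.1 Our Results and Techniques

In both theorems, the hypergraph has $n$ vertices and starts with no edges, and $r$ is a constant.

**Theorem 1.1.** *For every $r\ge3$, there is a randomized algorithm that maintains a maximal matching in a fully dynamic hypergraph of rank $r$, with expected amortized update time $n^{2(r-1)/3+o(1)}$. The matching is always maximal. The time bound holds against an adversary that sees all past random choices.*

**Theorem 1.2.** *There is a deterministic algorithm for the same problem with amortized update time $O(n^{2r/3+5/3})$.*

Theorem 1.2 improves on scanning when $r\ge 8$. Its short proof uses fast matrix multiplication and appears in Section 3. Theorem 1.1 is combinatorial, and we outline its proof next.

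**The framework.** We take the following plan from [CKS26].

- Find a set $S$ of vertices whose removal leaves low degrees, and which is almost covered by each of many different matchings. The adversary cannot damage all of these matchings quickly, so $S$ can stay fixed for a long time.
- Give the few unmatched vertices of $S$ priority over the vertices outside $S$.
- Use several levels with decreasing degree parameters, and rebuild the deeper levels more often. Define the lists of each level so that rebuilding deeper levels does not affect them.

In [CKS26], each level is obtained by thinning the previous one. Here, each level is built on the vertices that the previous level leaves over.

**Replacing edge coloring.** Large codegrees are what prevent nearly perfect matchings. If every set of $j\ge2$ vertices lies in at most a $p^j$ fraction of the edges at a vertex, a nibble leaves only about a $p$ fraction of the vertices unmatched. To reach this situation, we merge vertices that often occur together into *blocks*, and keep only edges that are unions of blocks. Each merge costs a factor of $p^{2}$ in the degree. After $r-1$ merges a block would be an entire edge, so degree above $p^{-2(r-1)}$ guarantees that we stop with a useful structure.

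**Verifying maximality.** If about $pn$ vertices deviate from their intended status, inclusion–exclusion finds an available edge at a given vertex in time about $(pn)^{r-1}$. The bounds $p^{-2(r-1)}$ and $(pn)^{r-1}$ agree at $p=n^{-1/3}$, which gives Theorem 1.1.

The nibble method is due to Rödl [Röd85]. Bounds of the kind we need, and the device of discarding vertices to equalize survival probabilities, are known [AKS97, Vu00, GK25]. We prove the version we use because it must run in nearly linear time. Our choice of blocks resembles the extraction of a spread family in [ALWZ21].

## 2 Preliminaries

A hypergraph $H$ on a vertex set $V$ has distinct nonempty edges of size at most $r$. We write $H[U]$ for the hypergraph of edges contained in $U$, and $V(M)$ for the vertices covered by a matching $M$. Sets are stored in balanced search trees. We assume that $n$ is large, and put

$$f=\lceil n^{2/3}\rceil,\qquad T=n^{2(r-1)/3},\qquad D=2^{\lceil\sqrt{\log n}\rceil},\qquad \lambda=\log^2 n .$$

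Thus $f^{r-1}=O(T)$ and $T\ge n^{4/3}$. The symbols $O^*$ and $\Omega^*$ hide a factor $D^c=n^{o(1)}$, where $c$ depends only on $r$. In particular they absorb polylogarithmic factors. Rounding probabilities to $O(\log n)$ bits has a negligible effect on our random trials, and we ignore it.

We use Chernoff bounds and the following fact. If $0\le X\le K$ and $\mathbb E X\ge\theta K$, then $\Pr[X\ge\theta K/2]\ge\theta/2$. We also use two published results.

**Theorem 2.1 ([Fre75]).** *Let $(Y_t)$ be a martingale with $Y_0=0$, whose increments have absolute value at most $b$ and whose conditional variances sum to at most $v$. Then $\Pr[Y_t\ge a]\le\exp(-a^2/(2v+2ab))$.*

**Theorem 2.2.** *A $0/1$ matrix of size $\lceil N^{4/3}\rceil\times N$ can be multiplied by one of size $N\times N$, over the integers, deterministically in time $O(N^{8/3})$.*

Indeed, the exponent $\omega(a)$ of multiplying an $N^a\times N$ matrix by an $N\times N$ matrix is convex in $a$ [LR83]. We have $\omega(1)<2.372$ [VXXZ24] and $\omega(2)<3.252$ [LU18], so $\omega(4/3)<2.666$.

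## 3 A Deterministic Algorithm with $O(n^{2r/3+5/3})$ Amortized Update Time

This section proves Theorem 1.2. It shows the simplest use of many alternative matchings, and it is independent of the later sections.

Call a set of at most $\lceil r/2\rceil$ vertices a *half*, and let $N=O(n^{(r+1)/2})$ be the number of halves. Fix a rule that splits each possible edge into a first half and a second half. Let $t=\lceil N^{4/3}\rceil$.

**Lemma 3.1.** *In time $O(nt^2)$ one can compute pairwise edge-disjoint matchings $M_1,\dots,M_t$ in $H$, with union $K$, such that every edge of $H$ outside $K$ intersects $V(M_j)$ for every $j$.*

**Proof.** Start with empty matchings and perform $n+1$ rounds. At the start of a round, compute the following number $R[j,A]$ for each index $j$ and half $A$. It counts the edges outside the current $K$ whose first half is $A$ and whose second half avoids $V(M_j)$. This is one product of a $t\times N$ matrix with an $N\times N$ matrix, so it takes time $O(t^2)$.

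Then process $j=1,\dots,t$. First correct row $j$ of $R$ for the at most $t$ edges added to $K$ earlier in this round. Next look for a half $A$ that avoids $V(M_j)$ and has $R[j,A]>0$. If there is one, scan the $N$ possible second halves to find an edge outside $K$ that avoids $V(M_j)$, and add it to $M_j$. Otherwise $M_j$ has the required property, and it keeps this property afterwards.

A round takes time $O(t^2)$. A matching can grow at most $n$ times, so all the matchings have the property at the end. ∎

**Completing the algorithm.** Use phases of $t-1$ updates, and apply Lemma 3.1 at the start of each phase. In the first phase all the matchings are empty and no computation is needed.

After any update, some $M_j$ has lost no edge during the phase, since the matchings are edge-disjoint. Extend it greedily, using the current edges that belong to $K$ or were inserted during the phase. Every other edge intersects $V(M_j)$, so the result is maximal. The extension takes time $O(nt)$, which is also the amortized cost of Lemma 3.1. Finally, $nt=O(n^{2r/3+5/3})$. ∎

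## 4 Main Algorithm: Proof of Theorem 1.1

We define the data structure, state three tools, and derive Theorem 1.1 from them. The tools are proved in Sections 5–7.

### 4.1 A Multi-Level Subhypergraph System

**Definition 4.1 (Piece).** A *$z$-piece* of $H$ consists of:

- a family $\mathcal B$ of disjoint nonempty vertex sets, called *blocks*;
- an $s$-uniform hypergraph $\Gamma$ on $\mathcal B$, with $2\le s\le r$, such that the union of the blocks in any edge of $\Gamma$ is an edge of $H$;
- weights $x_e\ge0$ on the edges of $\Gamma$, and a parameter $p\ge n^{-1/3}$.

For $Q\subseteq\mathcal B$, let $x(Q)$ be the total weight of the edges containing $Q$, and write $x(b)=x(\{b\})$. We require:

- **K1.** Every block has $x(b)\le1$, and $\sum_{b\in\mathcal B}(1-x(b))=O^*(f)$.
- **K2.** If $|Q|\ge2$ then $x(Q)\le p^{|Q|}$. Moreover, $p|\mathcal B|=O^*(f)$.
- **K3.** Every edge has $x_e=O^*(fT/(zn))$.

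**Definition 4.2 (Layer).** A *$z$-layer* of a hypergraph $H'$ is a partition $(S,U)$ of its vertex set, together with $O^*(1)$ vertex-disjoint $z$-pieces of $H'[S]$, such that:

- **P1.** At most $f$ vertices of $S$ lie outside the blocks of the pieces.
- **P2.** The maximum degree of $H'[U]$ is at most $z$.

A *$k$-level system* with parameters $z_1,\dots,z_k$ starts from $U_0=V$. For each $1\le i\le k$, it stores a $z_i$-layer $(S_i,U_i)$ of $H[U_{i-1}]$, valid at the time the layer was built. It also stores a partition of the current edges:

$$E_i=\{e\in H[U_{i-1}]: e\cap S_i\ne\emptyset\}\quad(1\le i\le k),\qquad E_{k+1}=H[U_k].$$

The set $E_{k+1}$ is kept in incidence lists. For $i\le k$ and each nonempty vertex set $A$, the system stores the list

$$\Lambda_i(A)=\{e\in E_i: A\subseteq e,\ e\setminus A\subseteq U_i\}$$

whenever this list is nonempty. An edge lies in at most $2^r$ lists, so an update changes them in time $O^*(1)$. Neither $E_i$ nor $\Lambda_i$ depends on the levels after $i$.

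### 4.2 The Three Tools

The first tool builds a layer.

**Theorem 4.3.** *There is a constant $c_0\ge1$ with the following property. Given $z\ge D^{c_0}T$ and a hypergraph $H'$ of maximum degree at most $2Dz$, one can compute a $z$-layer of $H'$ in expected time $O^*(nz)$.*

The second tool extracts a matching from a layer that may be out of date.

**Theorem 4.4.** *There is a bound $L=O^*(f)$ with the following property. Suppose that a $z$-layer $(S,U)$ was built at most $zn/T$ updates ago. Then one can compute a matching of the current hypergraph $H[S]$ that covers all but at most $L$ vertices of $S$, in expected time $O^*(fT)$.*

The third tool maintains the maximal matching.

**Theorem 4.5.** *Let $k=O(\sqrt{\log n})$. Consider $f\lceil n^{1/3}\rceil$ consecutive updates during which the layers of a $k$-level system stay fixed, Theorem 4.4 applies to each layer, and $H[U_k]$ has maximum degree $O^*(T)$. Then a maximal matching can be maintained during these updates in expected total time $O^*(nT)$.*

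### 4.3 Completing the Proof of Theorem 1.1

Set

$$z_i=D^{k-i}\lceil D^{c_0}T\rceil,\qquad \ell_i=D^{k-i}f\lceil n^{1/3}\rceil\qquad(0\le i\le k),$$

where $k$ is the least positive integer for which $z_0\ge rn^{r-1}$. Then $k=O(\sqrt{\log n})$, and

$$\ell_k=\Theta(n),\qquad \ell_i\le z_in/T\le z_i,\qquad nz_i=O^*(T\ell_i).$$

For $1\le i\le k$, divide the updates into *level-$i$ phases* of length $\ell_i$. These phases are nested. Initially every $S_i$ is empty, which gives valid layers for the empty hypergraph. Whenever a level-$i$ phase ends, rebuild layer $i$ by Theorem 4.3, along with $E_i$ and $\Lambda_i$. Levels that are due at the same time are rebuilt in increasing order, and $E_{k+1}$ is rebuilt with level $k$.

By P2, the maximum degree of $H[U_i]$ never exceeds $z_i+\ell_i\le2z_i$. The degree of $H[U_0]$ never exceeds $z_0$. Hence the input $H[U_{i-1}]$ to level $i$ has maximum degree at most $2Dz_i$, as Theorem 4.3 requires. Its $O^*(nz_i)$ edges are available explicitly, either as $E_i\cup\dots\cup E_{k+1}$ or from the rebuild of level $i-1$. So a rebuild of level $i$ takes expected time $O^*(T\ell_i)$, which we charge to the phase that has just ended.

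During the first level-$k$ phase there are $O(n)$ edges, and we recompute a maximal matching greedily after every update. In each later level-$k$ phase we apply Theorem 4.5, charging its $O^*(nT)$ cost to the preceding phase. Its hypotheses hold because $\ell_i\le z_in/T$ and $2z_k=O^*(T)$.

The expected amortized update time is therefore $O^*(T)=n^{2(r-1)/3+o(1)}$. Each randomized subroutine runs to completion between two updates, uses fresh random bits, and meets its time bound for every valid input. The analysis thus holds conditioned on any history, and so against an adaptive adversary. ∎

## 5 From the System to Fully Dynamic Maximal Matching: Proof of Theorem 4.5

### 5.1 Data Structures and Invariants

We keep one matching $M_i\subseteq E_i$ for each $1\le i\le k+1$. Define

$$W_i=U_{i-1}\setminus V(M_1\cup\dots\cup M_{i-1}),\qquad F_i=W_i\setminus V(M_i).$$

Thus $W_i$ is the set of vertices available to level $i$, and $W_{i+1}=F_i\cap U_i$. We maintain two invariants.

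- **I1.** For every $i$, the matching $M_i$ is maximal among the edges of $E_i$ contained in $W_i$.
- **I2.** For every $i\le k$, the symmetric difference $F_i\triangle U_i$ is stored explicitly and has size $O^*(f)$.

By I1, the union of the $M_i$ is a maximal matching of $H$. Indeed, an edge of $E_i$ either contains a vertex matched at an earlier level, or lies in $W_i$ and intersects $V(M_i)$.

A *query* $(i,v)$, for $v\in F_i$, asks for an edge of $E_i$ that contains $v$ and lies in $F_i$, if one exists.

**Lemma 5.1.** *If I2 holds, a query takes time $O^*(T)$.*

**Proof.** For $i=k+1$, scan the edges at $v$. For $i\le k$, let $\sigma=\mathbf 1_{F_i}-\mathbf 1_{U_i}$. This function is supported on $F_i\triangle U_i$. For every edge $e\ni v$,

$$\prod_{u\in e\setminus\{v\}}\mathbf 1_{F_i}(u)=\sum_{Y\subseteq e\setminus\{v\}}\ \prod_{u\in Y}\sigma(u)\prod_{u\in e\setminus(Y\cup\{v\})}\mathbf 1_{U_i}(u).$$

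Encode edges as $O(\log n)$-bit integers, and let $I$ be an interval of codes. Summing the identity over $e\in E_i\cap I$ shows that the number of valid answers in $I$ equals

$$\sum_{Y}\ \Big(\prod_{u\in Y}\sigma(u)\Big)\cdot\big|\Lambda_i(Y\cup\{v\})\cap I\big| .$$

Here $Y$ ranges over the subsets of $(F_i\triangle U_i)\setminus\{v\}$ of size at most $r-1$. There are $O^*(f^{r-1})=O^*(T)$ terms, and each takes $O(\log n)$ time using search trees with subtree sizes. Binary search over $I$ then finds an answer or shows that there is none. ∎

To *rematch* $v$ at level $i$, we check that $v$ is still in $F_i$, make the query $(i,v)$, and add the returned edge, if any, to $M_i$.

### 5.2 Processing an Update

An *event* at level $i$ is the insertion or deletion of one edge of $E_i$, or the addition or removal of one vertex of $W_i$. We handle it as follows.

- An inserted edge is added to $M_i$ if it lies in $F_i$.
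- A vertex that joins $W_i$ is rematched.
- If an edge of $M_i$ is deleted, or one of its vertices leaves $W_i$, we remove it from $M_i$. We then rematch each of its vertices that remains in $W_i$.

This restores I1 at level $i$, since any edge newly contained in $F_i$ is the inserted edge or contains a vertex that we rematch. An event makes at most $r$ queries and changes $F_i$ in at most $(r+1)^2$ vertices.

For each update, we process the levels in increasing order. The changes to $F_i\cap U_i$ become events at level $i+1$. The update therefore causes at most $((r+1)^2+1)^{i-1}$ events at level $i$. Since $k=O(\sqrt{\log n})$, this is $O^*(1)$ events in total. As long as I2 holds, the update takes time $O^*(T)$.

### 5.3 Initializing a Subphase

Divide the updates into $\lceil n^{1/3}\rceil$ *subphases* of length $f$. At the start of each subphase, recompute $M_1,\dots,M_k$ in this order. To recompute $M_i$:

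1. Obtain a matching in $H[S_i]$ from Theorem 4.4.
2. Remove its edges that are not contained in $W_i$, and call the result $M_i$.
3. Rematch every vertex of $F_i\cap S_i$.

Every edge of $E_i$ meets $S_i$, so I1 holds after the third step.

We now verify I2. Let $\delta_i$ be the largest size of $F_i\triangle U_i$ after the second step and until the end of the third, and let $\delta_0=0$. We have $|U_{i-1}\setminus W_i|\le\delta_{i-1}$. Hence, after the second step,

$$|F_i\cap S_i|\le L+r\delta_{i-1}\qquad\text{and}\qquad|U_i\setminus F_i|\le\delta_{i-1}.$$

The third step adds at most $|F_i\cap S_i|$ edges. So $\delta_i=O(L+\delta_{i-1})$, which gives $\delta_i\le2^{O(k)}L=O^*(f)$. The $f$ updates of the subphase change each $F_i$ in $O^*(f)$ further vertices. Thus I2 holds throughout, and recomputing $M_1,\dots,M_k$ takes expected time $O^*(fT)$.

It remains to handle $M_{k+1}$. In the first subphase we compute it greedily, in time $O^*(nT)$. In later subphases, the old and new sets $W_{k+1}$ each differ from $U_k$ in $O^*(f)$ vertices. We process their difference as events, in time $O^*(fT)$.

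Summing over subphases and updates gives expected total time $O^*(nT)$. ∎

## 6 From a Layer to a Nearly Perfect Matching: Proof of Theorem 4.4

### 6.1 A Nibble in Nearly Linear Time

**Lemma 6.1.** *Let $2\le s\le r$ and $p\ge1/n$. Let $\Gamma$ be an $s$-uniform hypergraph on at most $n$ vertices, with $m$ edges, where parallel edges are allowed. Suppose that every vertex lies in at most $d$ edges, and every set of $j\ge2$ vertices lies in at most $p^jd$ edges. Then a matching of expected size at least $(1-O(\lambda p))\,m/d$ can be computed in time $O^*(n+m)$.*

**Proof.** We may assume $\lambda p<1/2$. Add isolated vertices so that there are exactly $n$. All vertices are initially *alive*, and an edge is alive while all its vertices are. Let $\deg_t(Q)$ count the alive edges containing $Q$ at time $t$. Put

$$y_t=(1-1/n)^t,\qquad \eta_t=\lambda p/\sqrt{y_t},\qquad \Delta_t=(1+\eta_t)\,d\,y_t^{s-1}.$$

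We perform steps $t=0,1,\dots$ as long as $y_t>\lambda p$. There are $O(n\log n)$ steps, and $\eta_t<1$ in all of them.

In step $t$, choose one of the $n$ vertices uniformly at random, and call it $v$. If $v$ is dead, do nothing. If $\deg_t(v)>\Delta_t$, halt. Otherwise:

- With probability $1-\deg_t(v)/\Delta_t$, kill $v$.
- With the remaining probability, choose a uniformly random alive edge at $v$. With probability $1/s$, add it to the matching and kill its vertices.

Using incidence arrays of alive edges, this takes the stated time. It outputs a matching even if the hypotheses fail.

Call time $t$ *good* if all vertex degrees are at most $\Delta_t$, and $\deg_t(Q)\le2p^jd\,y_t^{s-j}$ whenever $|Q|=j\ge2$. In a step taken at a good time:

- **(a)** each alive edge is added with probability exactly $1/(n\Delta_t)$;
- **(b)** each alive vertex dies with probability exactly $1/n$;
- **(c)** two given vertices both die with probability at most $2p^2/(ny_t)$.

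*All times are good with probability $1-n^{-\omega(1)}$.* The condition for $j=s$ holds because degrees never increase. So fix $Q$ with $1\le|Q|=j<s$.

Let $X_t$ be the number of alive edges containing $Q$ that die in step $t$, except that $X_t=0$ if a vertex of $Q$ dies in that step. Put $g_0=\deg_0(Q)$, $g_{t+1}=g_t-X_t$ and $Z_t=g_t/y_t^{s-j}$. Freeze $Z_t$ once a vertex of $Q$ is dead or a time is not good. Before then, $g_t=\deg_t(Q)$.

For an edge $e\supseteq Q$ and a set $A$ of killed vertices,

$$\mathbf 1[A\cap Q=\emptyset,\ A\cap e\ne\emptyset]\ \ge\ |A\cap(e\setminus Q)|-\binom{|A\cap e|}{2}.$$

Together with (b) and (c), this gives the following bounds, conditioned on the past:

$$g_t\Big(\frac{s-j}{n}-\frac{s^2p^2}{ny_t}\Big)\le\mathbb E X_t\le \frac{s\,g_t}{n}.$$

Since a step kills at most $s$ vertices, we also have $X_t\le2s\,p^{j+1}d\,y_t^{s-j-1}$.

Let $(a,\varepsilon)=(d,p^2)$ if $j=1$, and let $(a,\varepsilon)=(p^jd,\,p)$ otherwise. Then $Z_0\le a$, and $Z_t\le2a$ before freezing. Using $(1-1/n)^{s-j}\ge1-(s-j)/n$, we obtain for one step of $Z$:

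- the expected increase is at most $O(\varepsilon a/(ny_t))$;
- the deviation from the conditional mean is $O(\varepsilon a/y_t)$;
- the conditional variance is $O(\varepsilon a^2/(ny_t))$.

Fix a step $\tau$, and let $\beta=\varepsilon/y_\tau\le1/\lambda$. We have $\sum_{t<\tau}1/(ny_t)\le1/y_\tau$. So up to time $\tau$ the total drift is at most $O(\beta a)$, the martingale increments are $O(\beta a)$, and the total variance is $O(\beta a^2)$. For $\lambda\beta\le\xi\le1$, Theorem 2.1 gives

$$\Pr[Z_\tau>(1+\xi)a]\le\exp(-\Omega(\xi^2/\beta)).$$

Take $\xi=\eta_\tau=\lambda\sqrt\beta$ if $j=1$, and $\xi=1$ otherwise. In both cases the bound is at most $e^{-\Omega(\lambda)}$. If $\tau$ is the first time that is not good, one of these events occurs for some $Q$. A union bound over $Q$ and $\tau$ proves the claim.

*The size of the matching.* Let $m_t$ be the number of alive edges if all times up to $t$ are good, and zero otherwise. By (b), an alive edge dies in a good step with probability at most $s/n$. Since $t=O(n\log n)$ and $y_t\ge1/n$,

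$$\mathbb E\, m_t\ge m\big((1-s/n)^t-n^{-\omega(1)}\big)\ge(1-O(\lambda p))\,m\,y_t^s .$$

By (a), the expected size of the matching is at least

$$\sum_t\frac{\mathbb E\, m_t}{n\Delta_t}\ \ge\ (1-O(\lambda p))\,\frac md\sum_t\frac{y_t(1-\eta_t)}{n}.$$

Finally, $\sum_ty_t/n\ge1-\lambda p$, and $\sum_ty_t\eta_t/n=\lambda p\sum_t\sqrt{y_t}/n\le2\lambda p$. ∎

### 6.2 Completing the Proof

Consider one piece. If $\lambda p\ge1$, then $|\mathcal B|=O^*(f)$ by K2, and we use the empty matching.

Otherwise, let $w=\sum_ex_e$ and $d=\lceil\lambda p^{-s}\rceil$. Draw $\lfloor dw\rfloor$ edges independently, with probabilities proportional to $x_e$. We use prefix sums that are prepared when the piece is built. Discard the drawn edges that are no longer in $H$. By K3, the deleted edges have total weight $(zn/T)\cdot O^*(fT/(zn))=O^*(f)$. So the expected number of remaining edges is at least $d(w-O^*(f))$.

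We have $p^jd\ge\lambda$ for all $j\le s$. By K1, K2 and Chernoff bounds, the sample satisfies the hypotheses of Lemma 6.1 with parameters $(1+p)d$ and $2p$, except with probability $n^{-\omega(1)}$. The lemma then gives a matching of expected size at least

$$w-O(\lambda pw)-O^*(f)=w-O^*(f),$$

where we used $pw\le p|\mathcal B|=O^*(f)$. By K1, $sw\ge|\mathcal B|-O^*(f)$. Hence $O^*(f)$ blocks are uncovered in expectation.

Since $p\ge n^{-1/3}$, the running time is $O^*(nd)=O^*(n^{1+r/3})$. This is $O^*(fT)$ because $r\ge3$.

Take the union of these matchings over the $O^*(1)$ pieces. By P1, it misses $O^*(f)$ vertices of $S$ in expectation. Let $L$ be twice this bound, and repeat until at most $L$ vertices are missed. By Markov's inequality, the expected number of trials is at most two. ∎

## 7 Constructing a Layer: Proof of Theorem 4.3

The main task is to find one piece that covers many vertices of high degree.

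**Lemma 7.1.** *Let $z$ and $H'$ be as in Theorem 4.3. Let $Y$ be the set of vertices of degree greater than $z$, and suppose that $N=|Y|>f$. In expected time $O^*(nz)$, one can find a $z$-piece whose blocks contain $\Omega^*(N)$ vertices of $Y$.*

To derive Theorem 4.3, apply the lemma and remove the vertices of the resulting piece from $H'$. Repeat while more than $f$ vertices have degree above $z$. Degrees only decrease, and each iteration removes an $\Omega^*(1)$ fraction of these vertices. So there are $O^*(1)$ iterations. Let $S$ consist of all removed vertices and the at most $f$ remaining vertices of degree above $z$. Then P1 and P2 hold.

We prove the lemma in four steps. Each random trial below takes time $O^*(nz)$, succeeds with probability $\Omega^*(1)$, and can be checked within the same time. We repeat it until it succeeds. None of the hidden constants depends on $c_0$.

### Step 1: A Homogeneous Subhypergraph

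There is an edge size $h\le r$ and a set $Y'\subseteq Y$, with $|Y'|\ge N/r$, such that each vertex of $Y'$ lies in at least $z/r$ edges of size $h$. Let $\mathcal E_0$ be the set of edges of size $h$ that meet $Y'$, and let $m=|\mathcal E_0|$. Then

$$Nz/r^3\le m\le2DNz .$$

Let $\deg(A)$ be the number of edges of $\mathcal E_0$ that contain $A$. Set aside the at most $m/2$ edges that contain a vertex $v$ with $\deg(v)<m/(2n)$. Using a random partition $V_1,\dots,V_h$ of the vertices, retain $\Omega(m)$ of the other edges, each having one vertex in every part.

For a retained edge $e$ and a nonempty $J\subseteq[h]$, let $e_J=e\cap\bigcup_{j\in J}V_j$. Round each $\deg(e_J)$ up to a power of two. There are only polylogarithmically many possible vectors of rounded values. Let $(c_J)_J$ be the most frequent vector, and let $\mathcal E_1$ be the set of edges that have it. Then $|\mathcal E_1|=\Omega^*(m)$.

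Call the sets $e_J$, for $e\in\mathcal E_1$, the *$J$-tuples*. The following properties hold.

- **H1.** We have $c_{[h]}=1$, and $c_J\le4Dz$ for all $J$. Every $c_{\{j\}}$ is at least $m/(2n)$, and some $c_{\{j\}}$ is at least $z/r$.
- **H2.** The number of $J$-tuples is $O(m/c_J)$, and each vertex lies in $O(Dz/c_J)$ of them.

H1 follows from the construction. For H2, note that each $J$-tuple lies in more than $c_J/2$ edges of $\mathcal E_0$, while an edge has at most $2^r$ subsets.

### Step 2: Choosing the Shape of the Blocks

Let $\gamma>0$ be a small constant, and put

$$\rho=f/N<1,\qquad q_J=\gamma c_J/(Dz)\le1 .$$

Choose a partition $\pi$ of $[h]$ that maximizes $\prod_{J\in\pi}(\rho^2q_J)$. Define

$$s=|\pi|,\qquad d=\frac{Dz}{\gamma}\prod_{J\in\pi}q_J .$$

**Claim 7.2.** *Let $\pi'\subseteq\pi$ be nonempty, and let $K$ be the union of its parts. Then*

$$c_K\prod_{J\in\pi\setminus\pi'}q_J\ \le\ d\,\rho^{2(|\pi'|-1)}.$$

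**Proof.** Merging the parts of $\pi'$ does not increase the objective, so $\rho^2q_K\le\prod_{J\in\pi'}(\rho^2q_J)$. Substitute $c_K=(Dz/\gamma)q_K$ and the definition of $d$. ∎

**Claim 7.3.** *If $c_0$ is large enough, then $s\ge2$ and $d=\Omega^*(zn/(fT))$.*

**Proof.** By H1, every $q_{\{j\}}$ is $\Omega^*(N/n)$, and one of them is $\Omega^*(1)$. Comparing $\pi$ with the partition into singletons gives

$$d=\Omega^*\big(z\,\rho^{2(h-s)}(N/n)^{h-1}\big).$$

Also, $\rho^2N/n=f^2/(Nn)\ge n^{-2/3}$.

Suppose that $s=1$. Then $d=\Omega^*(zn^{-2(h-1)/3})=\Omega^*(z/T)$, which exceeds $1$ for large $c_0$. But $s=1$ implies $d=c_{[h]}=1$, a contradiction.

So $s\ge2$. Using $N/n\ge n^{-1/3}$, we get

$$d=\Omega^*\big(z\,n^{-2(r-2)/3}\,n^{-1/3}\big)=\Omega^*(zn/(fT)).\qquad∎$$

### Step 3: Sampling the Blocks

For each $J\in\pi$, sample every $J$-tuple independently with probability $q_J$. An edge $e\in\mathcal E_1$ *survives* if $e_J$ is sampled for all $J\in\pi$. Let $C$ be a large constant. A surviving edge $e$ is *clean* if both of the following hold.

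1. None of its tuples $e_J$, for $J\in\pi$, intersects another sampled tuple.
2. For each nonempty $\pi'\subseteq\pi$, with union $K$, at most $Cd\rho^{2(|\pi'|-1)}$ surviving edges contain $e_K$.

Condition on the survival of $e$. Tuples of different parts of $\pi$ are always disjoint. So by H2, the first condition fails with probability $O(\gamma)$.

For the second condition, classify the edges $e'\in\mathcal E_1$ that contain $e_K$ by the set $\pi''=\{J\in\pi:e'_J=e_J\}\supseteq\pi'$. Let $K''$ be the union of $\pi''$. The class of $\pi''$ has at most $c_{K''}$ edges, and each survives with probability $\prod_{J\in\pi\setminus\pi''}q_J$. By Claim 7.2, the expected number of survivors over all classes is at most $2^rd\rho^{2(|\pi'|-1)}$.

By Markov's inequality, for suitable $\gamma$ and $C$, a surviving edge is clean with probability at least $1/2$. The expected number of clean edges is therefore

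$$\Omega^*\Big(m\prod_{J\in\pi}q_J\Big)=\Omega^*(Nd).$$

By H2, the expected number of sampled tuples is $O(m/(Dz))=O(N)$. The actual number is $O(N)$ except with probability $e^{-\Omega(N)}$, and in that case the second condition limits the number of clean edges to $O(Nd)$. Hence, with probability $\Omega^*(1)$, there are $O(N)$ sampled tuples and $\Omega^*(Nd)$ clean edges.

The tuples of the clean edges are pairwise disjoint, and we take them as blocks. The clean edges form an $s$-uniform hypergraph on these blocks. Repeatedly delete any block whose degree is less than half the original ratio of edges to blocks. At most half of the edges are lost. We obtain a hypergraph $\Gamma_0$ with the following properties.

- **G1.** It has $O(N)$ blocks and $\Omega^*(Nd)$ edges.
- **G2.** Every block has degree between $\Omega^*(d)$ and $Cd$.
- **G3.** Every set of $j\ge2$ blocks lies in at most $Cd\rho^{2(j-1)}\le Cd\rho^j$ edges.

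Every edge of $\Gamma_0$ contains a vertex of $Y$. By G1 and G2, $\Omega^*(N)$ blocks therefore contain a vertex of $Y$.

### Step 4: Balancing the Weights

The degrees in $\Gamma_0$ agree only up to a factor $O^*(1)$, whereas K1 needs much more precision. Keep each block $b$ independently with probability

$$\alpha_b=\deg_{\Gamma_0}(b)/(Cd)=\Omega^*(1).$$

Let $\mathcal B$ be the set of kept blocks, and let $\Gamma=\Gamma_0[\mathcal B]$. Give each edge of $\Gamma$ the preliminary weight

$$x'_e=\frac{1}{Cd\prod_{b\in e}\alpha_b}=O^*(1/d).$$

Condition on keeping $b$. Then $\mathbb E\,x'(b)=\deg_{\Gamma_0}(b)/(Cd\alpha_b)=1$. The contributions of two edges at $b$ are independent unless the edges share a second block. By G2 and G3, there are $O(d^2\rho^2)$ dependent pairs. Hence the variance of $x'(b)$ is $O^*(\rho^2)$, and

$$\mathbb E\sum_{b\in\mathcal B}|x'(b)-1|=O^*(\rho N)=O^*(f).$$

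By Markov's inequality and a Chernoff bound, with probability at least $1/2$ this sum is $O^*(f)$ and $\Omega^*(N)$ kept blocks meet $Y$. Fix such an outcome, and set

$$x_e=\frac{x'_e}{\max\{1,\ \max_{b\in e}x'(b)\}} .$$

Then $x(b)\le1$ for every block. The total weight removed satisfies

$$\sum_e(x'_e-x_e)\le\sum_{b\,:\,x'(b)>1}\ \sum_{e\ni b}x'_e\Big(1-\frac1{x'(b)}\Big)\le\sum_{b\in\mathcal B}|x'(b)-1| .$$

Therefore

$$\sum_{b\in\mathcal B}(1-x(b))\le(s+1)\sum_{b\in\mathcal B}|x'(b)-1|=O^*(f),$$

which proves K1.

By G3, $x(Q)=O^*(\rho^{|Q|})$ whenever $|Q|\ge2$. Take $p=D^c\rho$ for a large enough constant $c$. Then $x(Q)\le p^{|Q|}$, $p\ge n^{-1/3}$, and $p|\mathcal B|=O^*(f)$. This proves K2.

Finally, $x_e=O^*(1/d)$, so K3 follows from Claim 7.3. This completes the proofs of Lemma 7.1 and Theorem 4.3. ∎
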